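\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ch}{^\vee}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{O^{\sim}}
\newcommand{\An}{\mathrm A_n}
\newcommand{\Bn}{\mathrm B_n}
\newcommand{\Cn}{\mathrm C_n}
\newcommand{\Dn}{\mathrm D_n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\figurename}{Algorithm}

\title{Computing Chevalley bases in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the Lie algebra of a split simple algebraic group of rank $n$ over
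$\F_q$, given by a multiplication table. We show that a Chevalley basis of $L$
can be found by a Las Vegas algorithm in $\tO(n^6+n^2\log q)$ field
operations. The table itself has of the order of $n^6$ entries. There is no
restriction on the characteristic, the size of the field, or the isogeny type,
and no split Cartan subalgebra has to be supplied. If the Lie algebra of a
split maximal torus is supplied, the basis can be adapted to it at the same
cost.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
A Lie algebra that arises in a computation with a group of Lie type usually
comes with a basis that reveals nothing of its structure. Passing to a
Chevalley basis identifies it with a standard copy. This step is needed in
algorithms for Lang's theorem \cite{CM}, in conjugacy problems for tori, and
in constructive recognition.

Cohen and Roozemond \cite[Theorem 1]{CR} showed that the step can be carried
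out in every characteristic, provided that a split Cartan subalgebra is part
of the input. For rank $n$ and a field of size $q$ their bound is
$\tO(n^{10}(\log q)^4)$ elementary operations. We remove the proviso and bring
the exponent of $n$ down to that of the size of the input.

\begin{theorem}\label{th:main}
Let $L$ be the Lie algebra of a split simple algebraic group of rank $n$, of
any isogeny type, over a finite field $\F=\F_q$. Suppose that $L$ is given by
its multiplication table with respect to an arbitrary basis.
\begin{enumerate}[\rm(i)]
\item There is a Las Vegas algorithm that finds, from the table alone, a root
datum $R$ and a Chevalley basis of $L$ with respect to $R$. Its expected cost
is $\tO(n^6+n^2\log q)$ arithmetic operations in $\F$, and hence
$\tO(n^6\log q+n^2(\log q)^2)$ elementary operations.
\item Suppose that we are also given a basis of a subalgebra $H$ with respect
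to which $L$ has a Chevalley basis, for instance the Lie algebra of a split
maximal torus. Then the algorithm finds a Chevalley basis with respect to $H$
at the same cost.
\end{enumerate}
In both parts $R$ may be prescribed, provided that a basis as required exists
for $R$.
\end{theorem}

The symbol $\tO$ suppresses factors polylogarithmic in its argument. Only
classical linear algebra is used. The dimension $d$ of $L$ is of the order of
$n^2$, so the table has $d^3=\Theta(n^6)$ entries. For $\log q\le n^4$ the
whole algorithm therefore costs, up to logarithmic factors, as much as reading
the table or multiplying two elements of $L$.

Let $p$ be the characteristic of $\F$. Earlier algorithms that do not need $H$
are due to Ryba \cite{Ryba}, for odd $p$ with two exceptions when $p=3$, and
to Cohen and Murray \cite{CM}, for $p\ge5$. Their bounds involve $n^{11}$ and
$n^9$, respectively. The best previous bound known to us is that of Magaard
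and Wilson \cite[Theorem 1]{MW}, who need $O(n^7\log q)$ field operations for
$p\ge5$. They suggest that the exponent $7$ is close to best possible, and
they sketch, without analysis, how one might proceed for $p=2,3$. Roozemond
\cite{Roo} gave heuristic algorithms for finding $H$ when $p=2,3$, with no
bound on the probability of success for $p=2$. Thus Theorem \ref{th:main}
improves on \cite{MW} for $p\ge5$, and part (i) appears to be the first proved
polynomial bound in characteristic $2$.

Our result is asymptotic, and the algorithm has not been implemented. The
exceptional types and the ranks $n\le5$ are handled by a general method whose
constant is far too large for practical use. Unlike \cite{CR}, we consider
finite fields only.

\subsection{Chevalley Lie algebras}
Let $R=(X,\Phi,Y,\Phi\ch)$ be an irreducible semisimple root datum of rank
$n$, specified by its Dynkin type and isogeny type. The \emph{Chevalley Lie
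algebra} $L_0=L_\F(R)$ is the direct sum of the abelian subalgebra
$H_0=Y\otimes\F$ and lines $\F X_\alpha$ $(\alpha\in\Phi)$, with
\[
[y,X_\alpha]=\langle\alpha,y\rangle X_\alpha,\qquad
[X_\alpha,X_{-\alpha}]=\alpha\ch,\qquad
[X_\alpha,X_\beta]=N_{\alpha,\beta}X_{\alpha+\beta}
\]
for $y\in Y$ and $\beta\ne-\alpha$. The last product is zero if
$\alpha+\beta\notin\Phi$. Otherwise $N_{\alpha,\beta}=\pm(r+1)$, where $r$ is
maximal with $\alpha-r\beta\in\Phi$; see \cite[Chapter 4]{Car72}. (Negating
all basis vectors gives the convention of \cite{CR}.) The algebra $L_0$ is the
Lie algebra of the split group $G$ with root datum $R$, and $H_0$ is the Lie
algebra of a split maximal torus $T$ of $G$.

A \emph{Chevalley basis} of $L$ with respect to $R$ is the image of the
$X_\alpha$ and a fixed basis of $Y$ under an isomorphism $\phi:L_0\to L$. It
is a basis \emph{with respect to $H$} if $\phi(H_0)=H$. Our task is to find
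such a $\phi$.

\subsection{Some difficulties}
The algorithms cited above construct a split toral subalgebra step by step. In
characteristic $2$ this can lead to a dead end: the simply connected algebra
of type $\mathrm C_4$ over $\F_2$ has a three-dimensional split toral
subalgebra that lies in no four-dimensional one \cite[Section 2]{Roo}.
Moreover, root spaces need not be one-dimensional \cite[Proposition 3]{CR}.
Finally, adding one node of the Dynkin diagram at a time, as in \cite{MW},
requires of the order of $n$ Lie products, which already costs $n^7$.

We avoid these problems by reconstructing the natural projective
representation of a classical Lie algebra in one pass. A random element yields
a root subsystem on three coordinates. The action of its root elements
separates $L$ into diagonal and off-diagonal blocks, and the Jacobi identity
gives all the products we need from a bounded number of passes through the
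table. A split torus is chosen only afterwards, in the natural module.

Several ingredients are borrowed. Rational eigenvalues of random elements are
used in \cite{Ryba,CM,MW}, and the count by twisted tori follows
\cite{Lehrer,CM}. For general linear groups, the natural module is recovered
from the adjoint module in \cite{MOS}. We find a simple submodule as in the
Meat-axe \cite{HR}, and our descent to the ground field is that of Glasby and
Howlett \cite{GH}, adapted to projective representations. Solving polynomial
systems in a bounded number of unknowns in randomised polynomial time goes
back to Huang and Wong \cite{HW}.

\subsection{Basic computations}
Let $b_1,\dots,b_d$ be the given basis of $L$. Random elements are uniformly
distributed, and drawing a random field element counts as one operation. Let
$\K$ be the smallest extension of $\F$ with $|\K|\ge100d^2$, and let
$m=[\K:\F]$. Then $m=O(\log d)$, and $m>1$ only if $q<100d^2$. So $\K$ can be
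constructed, and its arithmetic simulated, with polylogarithmic overhead. We
write $L_\K=L\otimes\K$ and use three standard facts.

\begin{enumerate}[(B1)]
\item Each of the following takes $O(d^3)$ operations: computing the matrix of
$\ad_x$ for a given $x$; computing $\sum t_{kl}[b_k,b_l]$ for a given matrix
$(t_{kl})$; computing the Gram matrix of $(y,y')\mapsto\lambda([y,y'])$ for a
given linear form $\lambda$.
\item The roots in $\F_q$ of a nonzero polynomial of degree $r$ can be found
in an expected number of $\tO(r\log q)$ operations, and $O(\log q)$ suffice if
$r$ is bounded \cite[Chapter 14]{GG}.
\item Suppose that a matrix of linear forms has rank $s$ at some point. Then
it has rank at least $s$ at a random point over $\K$ with probability at least
$1-s/|\K|$. This is the Schwartz--Zippel lemma \cite[Section 6.9]{GG} applied
to a minor.
\end{enumerate}

\begin{figure}
\begin{tabbing}
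\quad\quad\=\quad\=\quad\=\kill
{\sc ChevalleyTrial}\\
{\bf in:}\>\> A Lie algebra $L$ over $\F$, a root datum $R$, and optionally a
subalgebra $H$.\\
{\bf out:}\>\> An isomorphism $\phi:L_0\to L$ (with $\phi(H_0)=H$), or {\bf fail}.\\
{\bf begin}\\
{\footnotesize 1}\> {\bf if} $R$ is exceptional or $n\le5$ {\bf then return}
{\sc SolveBounded}$(L_0,L,H_0,H)$,\\
{\footnotesize 2}\> {\bf let} $\chi=$ {\sc FindChart}$(L,R)$,\\
{\footnotesize 3}\> {\bf let} $\chi=$ {\sc Descend}$(\chi)$,\\
{\footnotesize 4}\> {\bf let} $\chi=$ {\sc Standardise}$(L,R,H,\chi)$,\\
{\footnotesize 5}\> {\bf let} $\phi=$ {\sc Lift}$(L,R,\chi)$,\\
{\footnotesize 6}\> {\bf if} {\sc Verify}$(L,R,H,\phi)$ {\bf then return} $\phi$
{\bf else return fail}.\\
{\bf end}
\end{tabbing}
\caption{One attempt to find a Chevalley basis}\label{alg}
\end{figure}

\subsection{Algorithm \ref{alg}}\label{sec:alg}
Algorithm \ref{alg} describes one \emph{trial} for a given root datum. Line 1
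is explained in Section \ref{sec:bounded}. Section \ref{sec:classical}
collects facts about the classical types. The procedure {\sc FindChart}
computes the natural projective representation over $\K$ (Section
\ref{sec:chart}), and {\sc Descend} writes it over $\F$ (Section
\ref{sec:descent}). Then {\sc Standardise} chooses a suitable basis of the
module (Section \ref{sec:standard}). Finally, {\sc Lift} recovers $\phi$ and
{\sc Verify} checks it (Section \ref{sec:lift}). In Section
\ref{sec:conclusion} we deal with an unknown $R$ and complete the proof of
Theorem \ref{th:main}.

The phrase \emph{with constant probability} means with probability at least
some absolute positive constant. We analyse each procedure on the assumption
that the earlier random choices were favourable. A trial is abandoned if an
object does not have the predicted dimension or shape, or if the cost exceeds
a fixed multiple of the stated expected cost. By Markov's inequality, a large
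enough multiple discards at most half of the successful trials. The cost bound
for a trial then holds for every input. An unfavourable choice cannot cause a
wrong answer, because {\sc Verify} never accepts one.

\section{Bounded dimension}\label{sec:bounded}
The exceptional types and the ranks $n\le5$ have $d\le248$, so they are
covered by the following proposition. If $H$ is not given, we apply it with
both subspaces equal to zero.

\begin{proposition}\label{prop:bounded}
Fix $d_0$. Let $L_0$ and $L$ be Lie algebras of dimension $d\le d_0$ over
$\F_q$, with subspaces $H_0$ and $H$ of equal dimension. There is a procedure
{\sc SolveBounded}, of expected cost $O(\log q)$ field operations, that either
fails or returns an isomorphism $L_0\to L$ mapping $H_0$ onto $H$. If such an
isomorphism exists, it succeeds with probability at least $1/4$.
\end{proposition}

\begin{proof}
Take as unknowns the entries of $\phi$ and the inverse of its determinant. The
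isomorphisms in question form a variety $\mathcal V$ in affine space of
dimension $r=d^2+1$, defined by boundedly many equations of degree at most
$d+1$. By B\'ezout's inequality \cite{Heintz}, the intersection of
$\mathcal V$ with any affine subspace has at most $\Delta=(d+1)^r$ irreducible
components. If $q<12r\Delta$, we search exhaustively.

Otherwise, for each $e=0,\dots,r$, we add $e$ random affine linear equations
over $\F_q$ and compute a Gr\"obner basis. This takes a bounded number of
field operations, independently of the field, by the degree bound of
\cite{Dube}. If the solution set is finite, each coordinate satisfies a
computable polynomial of bounded degree. We find its roots by (B2) and test
all combinations.

Suppose that $\mathcal V(\F_q)\ne\emptyset$, and consider $e=\dim\mathcal V$.
Then $\mathcal V$ is isomorphic over $\F_q$ to the algebraic group $A$ of
automorphisms of $L_0$ stabilising $H_0$. We have
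$|A^\circ(\F_q)|\ge(q-1)^e$. Indeed, the unipotent radical has $q^u$ points if
its dimension is $u$; the reductive quotient satisfies the corresponding bound
by the order formula \cite[Section 2.9]{Car85}; and the two orders multiply by
Lang's theorem.

Let $\nu$ be the number of points of $\mathcal V(\F_q)$ that satisfy the added
equations. Each point does so with probability $q^{-e}$, and these events are
pairwise independent. Hence the mean $\mu$ of $\nu$ is at least
$(1-1/q)^e\ge1/2$, and the mean of $\nu^2$ is at most $\mu+\mu^2$. By the
Cauchy--Schwarz inequality, $\nu>0$ with probability at least
$\mu/(1+\mu)\ge1/3$.

A random affine function vanishes on a given nonempty component with
probability at most $1/q$. Adding the equations one at a time, we see that the
solution set is infinite with probability at most $e\Delta/q\le1/12$. The
probability of success is therefore at least $1/3-1/12$.
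\end{proof}

\section{The classical types}\label{sec:classical}
In Sections \ref{sec:classical}--\ref{sec:lift} the root datum $R$ has type
$\An$, $\Bn$, $\Cn$ or $\Dn$, with $n\ge6$.

\subsection{The natural representation}
Let $I=\{1,\dots,n+1\}$ in type $\An$, let $I=\{0,\pm1,\dots,\pm n\}$ in type
$\Bn$, and let $I=\{\pm1,\dots,\pm n\}$ in types $\Cn$ and $\Dn$. Let $V$ have
basis $(v_a)_{a\in I}$, write $E_{ab}$ for the matrix units, and put $N=|I|$.
Note that $N^2\le3d$.

We use the usual coordinates $\eps_i$, with dual coordinates $\eps_i^*$, and
put $\eps_{-i}=-\eps_i$ and $\eps_0=0$. The set
\[
\Psi=\{\eps_a-\eps_b\mid a,b\in I,\ |a|\ne|b|\}
\]
is all of $\Phi$, except in type $\Cn$, where $\Phi$ also contains the long
roots $\eps_a-\eps_{-a}=2\eps_a$. The \emph{support} of a root is the set of
$i\ge1$ for which its $\eps_i$-coordinate is nonzero.

In types $\Bn$ and $\Dn$, let $Q(\sum c_av_a)=c_0^2+\sum_{i\ge1}c_ic_{-i}$,
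with $c_0=0$ in type $\Dn$, and let $B$ be the polarisation of $Q$. In type
$\Cn$, let $B$ be the alternating form for which the $(v_i,v_{-i})$ are
mutually orthogonal pairs with $B(v_i,v_{-i})=1$. A basis of $V$ is
\emph{standard} for $Q$ or for $B$ if some nonzero multiple of that form has
the same expression in it as the form has in $(v_a)$. Put
\[
u\circ v:\ z\mapsto B(v,z)u\mp B(u,z)v,
\]
with the minus sign in the orthogonal types. For $|a|\ne|b|$, put
$M_{ab}=E_{ab}$ in type $\An$ and $M_{ab}=v_a\circ v_{-b}$ otherwise.

The adjoint group $G^{\rm ad}$ is $\mathrm{PGL}(V)$, $\mathrm{SO}(V)$,
$\mathrm{PGSp}(V)$ or $\mathrm{PGO}^+(V)$, according to the type
\cite[\S25]{KMRT}. The differential $\pi:L_0\to\pgl(V)$ of
$G\to G^{\rm ad}\to\mathrm{PGL}(V)$ is given, modulo scalar matrices, by
\[
X_{\eps_a-\eps_b}\mapsto\pm M_{ab},\qquad
X_{2\eps_a}\mapsto\pm E_{a,-a},\qquad
y\mapsto\operatorname{diag}(\langle\eps_a-\eps_1,y\rangle)_{a\in I}
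\quad(y\in Y).
\]
The preimage of the diagonal matrices is $H_0$. The kernel $Z_0$ of $\pi$
consists of the elements of $H_0$ killed by all roots. It is central, and
$\dim Z_0\le2$ because $X/\Z\Phi$ is generated by two elements. Outside type
$\An$, a matrix $A$ representing an element of $\pi(L_0)$ satisfies
$B(Au,v)+B(u,Av)=\mu B(u,v)$ for some scalar $\mu$. So the commutator of two
such matrices leaves $B$ invariant.

\subsection{Three lemmas}
The first lemma is a weak form of \cite[Proposition 3]{CR}.

\begin{lemma}\label{lem:support}
Let $\alpha\in\Psi$ and $\beta\in\Phi\cup\{0\}$. If
$\langle\alpha-\beta,\gamma\ch\rangle\equiv0\pmod p$ for all $\gamma\in\Psi$,
then $\beta$ lies in $\Psi$ and has the same support as $\alpha$. At most four
roots of $\Psi$ have a given support.
\end{lemma}

\begin{proof}
At most four coordinates of $\alpha-\beta$ are nonzero, so some coordinate,
say the $j$th, is zero. Taking $\gamma=\eps_i-\eps_j$ shows that all
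coordinates are divisible by $p$. The nonzero coordinates of a root in $\Psi$
are $\pm1$, so its support is visible modulo $p$. Hence $\beta\ne0$. Nor is
$\beta$ a long root of $\Cn$, as $\alpha$ has two nonzero coordinates in that
type. Both assertions are now clear.
\end{proof}

Let $D_0$ be the subalgebra of $L_0$ generated by the $X_\alpha$ with
$\alpha\in\Psi$, and let $\dd$ be the Lie algebra of matrices generated by the
$M_{ab}$. We use the same symbols after extending scalars. If $|a|,|b|,|c|$
are distinct, then
\begin{equation}\label{eq:units}
[M_{ab},M_{bc}]=\pm M_{ac}\quad(b\ne0),\qquad
M_{ab}M_{bc}=\pm E_{ac}\quad(abc\ne0).
\end{equation}

\begin{lemma}\label{lem:D}
\begin{enumerate}[\rm(i)]
\item $D_0$ is an ideal of $L_0$. Over $\K$, each of $D_0$ and $\dd$ is
generated by five elements. Such generators of $D_0$ can be found in expected
time $\tO(d^3)$.
\item $\dd=[\dd,\dd]$, and only scalar matrices commute with $\dd$. Outside
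type $\An$, every $\dd$-invariant bilinear form on $V$ is a multiple of $B$.
\item The centraliser of $D_0$ in $L_0$ is $Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). In type $\Cn$, a root that is the sum of a long and a short root is
short. So in all types $[L_0,X_\alpha]\subseteq D_0$ for $\alpha\in\Psi$, and
$D_0$ is an ideal.

Choose $h$ in the $\K$-span of the coroots of $\Psi$ so that
$\alpha(h)\ne\beta(h)$ whenever $\alpha,\beta\in\Psi$ have different supports.
By Lemma \ref{lem:support}, this excludes fewer than $d^2$ hyperplanes. So a
random $h$ will do with probability at least $0.99$, and the condition is
easily tested. Partition $\Psi$ into four sets, none containing two roots with
the same support, and let $g_1,\dots,g_4$ be the corresponding sums of root
elements. Each $X_\alpha$ with $\alpha\in\Psi$ is obtained by applying a
polynomial in $\ad_h$ to some $g_j$. Hence $h,g_1,\dots,g_4$ generate $D_0$.
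For simply connected $R$, the natural representation maps $D_0$ onto $\dd$,
which gives the statement for $\dd$.

(ii). The first formula in \eqref{eq:units} shows that $\dd$ is perfect. By
the second, the associative algebra generated by $\dd$ contains $E_{ac}$ for
all nonzero $a,c$. A matrix commuting with $\dd$ is therefore scalar on the
span of the $v_a$ with $a\ne0$. In type $\Bn$ it is the same scalar on
$v_0=M_{01}v_1$.

If $B$ is nondegenerate, an invariant form can be written as $B(Au,v)$ with
$A$ commuting with $\dd$, so it is a multiple of $B$. The form $B$ is
degenerate only in type $\Bn$ with $p=2$. There $\dd v_0=0$ and $\dd V=V$, so
$v_0$ lies in both radicals of any invariant form, and the same argument
applies to $V/\langle v_0\rangle$.

(iii). Let $y$ centralise $D_0$ and let $A$ represent $\pi(y)$. Then
$[A,\dd]$ consists of scalars, so $A$ commutes with $[\dd,\dd]=\dd$. Thus $A$
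is scalar and $y\in Z_0$.
\end{proof}

Outside type $\An$, put $Y_0=\bigoplus_i\Z\eps_i^*$. The additional
automorphisms in case (b) below are well known; compare \cite{St}.

\begin{lemma}\label{lem:aut}
Let $g\in\GL(V)$ be defined over $\F$. In each of the following cases there is
an automorphism $\theta$ of $L_0$ with $\pi(\theta y)=g\pi(y)g^{-1}$ for all
$y\in L_0$.
\begin{enumerate}[\rm(a)]
\item The type is $\An$; or it is $\Cn$ and $g$ is a similitude of $B$; or it
is $\Bn$ and $g$ is a similitude of $Q$; or it is $\Dn$ and $g$ is a proper
similitude of $Q$.
\item The type is $\Bn$ or $\Dn$, $p=2$, $Y=Y_0$, and $g$ is a similitude of
$B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $g$ defines a point of $G^{\rm ad}(\F)$. This group acts on $G$
by conjugation, hence on $L_0$, and $\pi$ is equivariant. In case (b),
$G=\mathrm{SO}(V)$ and $L_0$ is the span of the matrices $u\circ v$, with
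$\eps_i^*$ corresponding to $v_i\circ v_{-i}$. If $g$ has multiplier $c$, then
$g(u\circ v)g^{-1}=c^{-1}(gu)\circ(gv)$. So conjugation by $g$ preserves this
span.
\end{proof}

\section{Finding a chart}\label{sec:chart}
In Sections \ref{sec:chart}--\ref{sec:standard} we assume that there is an
isomorphism $L\to L_0$, taking $H$ to $H_0$ if $H$ is given. In the proofs we
identify $L$ with $L_0$ by a fixed such isomorphism, which is of course not
known to the algorithm. A \emph{chart} over $k\in\{\F,\K\}$ is a map
\[
\chi:L\otimes k\to\pgl_N(k),\qquad \chi(y)=g\pi(y)g^{-1},
\]
for some $g\in\GL_N(k)$. It is stored as a list of matrices $A_1,\dots,A_d$
representing $\chi(b_1),\dots,\chi(b_d)$. In this section we describe
{\sc FindChart}, which constructs a chart over $\K$.

\subsection{A random element}
Put $G'=G$, unless $p=2$ and $R$ is simply connected of type $\Cn$. In that
case, let $G'$ be the subgroup $\mathrm{SO}_{2n}$ of $G=\mathrm{Sp}_{2n}$
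containing $T$. Its root system is $\Psi$, and the Chevalley relations show
that its Lie algebra is $[L,L]$.

We choose a random $x\in\Lie(G')\otimes\K$. In the special case we take
$x=\sum t_{kl}[b_k,b_l]$ with random $t_{kl}\in\K$, which is uniformly
distributed in $[L_\K,L_\K]$.

No root of $G'$ has zero differential. For roots in $\Psi$ this follows from
Lemma \ref{lem:support}. For a long root $\alpha$ of $\Cn$ it follows from
$\langle\alpha,\alpha\ch\rangle=2$ if $p$ is odd, and from the fact that
$\alpha$ belongs to a basis of $X$ if $R$ is adjoint.

The Weyl group $W$ of $G'$ acts on the $\eps_i$ by signed permutations. Let
$\Omega$ be the set of $w\in W$ that fix three of the $\eps_i$ and whose
underlying permutation has no other cycle of length $1$ or $2$. This is a
union of conjugacy classes. Recall that the $G'(\K)$-classes of maximal tori
defined over $\K$ correspond to the conjugacy classes of $W$. If $T'$ has type
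$w$, then
\[
|T'(\K)|\le(|\K|+1)^n,\qquad
|N_{G'}(T')(\K)|=|T'(\K)|\,|\mathrm C_W(w)|;
\]
see \cite[Section 3.3]{Car85}. Call $x$ \emph{good} if it lies in $\Lie(T')$
for a maximal $\K$-torus $T'$ with type in $\Omega$, and any two elements of
$\Phi\cup\{0\}$ with distinct differentials on $\Lie(T')$ take distinct values
at $x$.

\begin{lemma}\label{lem:good}
The element $x$ is good with probability at least $1/250$.
\end{lemma}

\begin{proof}
Let $a_j$ be the proportion of permutations of $j$ points with no cycle of
length $1$ or $2$. Then $a_0=1$, $a_1=a_2=0$, and
$ja_j=a_0+\dots+a_{j-3}$. So $a_3,a_4,a_5$ are $1/3,1/4,1/5$, and $a_j\ge1/5$
for all $j\ge3$ by induction. As $n\ge6$, the underlying permutation of a
random $w$ has the required shape with probability at least $1/(5\cdot3!)$.
The three signs are then positive with probability at least $1/8$. Hence
$|\Omega|/|W|\ge1/240$.

Write $k=|\K|$. For a given $T'$, the last condition in the definition
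excludes fewer than $d^2$ proper subspaces of $\Lie(T')(\K)$. So at least
$k^n(1-d^2/k)$ elements remain. The centraliser of such an element in
$\Lie(G')$ is $\Lie(T')$, so its connected centraliser in $G'$ is $T'$. Thus
no element arises from two tori. The order formula gives
$|G'(\K)|\ge k^{\dim G'}(1-1/k)^n$. Summing over the classes in $\Omega$, we
find that the proportion of good elements is at least
\[
\frac{|\Omega|}{|W|}\Bigl(\frac{k-1}{k+1}\Bigr)^{n}\Bigl(1-\frac{d^2}{k}\Bigr)
\ge\frac1{250}. \qedhere
\]
\end{proof}

\subsection{The block decomposition}
Assume that $x$ is good. Over the algebraic closure, $T'$ is conjugate to $T$.
For the rest of this section, $X_\alpha$ and $v_a$ denote the images of the
original vectors under the conjugating element, so the formulas of Section
\ref{sec:classical} remain valid. The Frobenius map of $\K$ permutes the lines
they span according to some $w\in\Omega$. We may assume that $w$ fixes
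$\eps_1,\eps_2,\eps_3$.

Let $I_1=\{a\in I\mid 1\le|a|\le3\}$ and $I_2=I\setminus I_1$, and let $V_j$
be the span of the $v_a$ with $a\in I_j$. Let $\Phi_j$ consist of the roots
$\eps_a-\eps_b$ with $a,b\in I_j$, and let $\Phi_{12}$ consist of the
remaining roots. Put
\begin{gather*}
S=\langle X_\alpha\mid\alpha\in\Phi_1\cap\Psi\rangle,\qquad
U=\langle X_\alpha\mid\alpha\in\Phi_{12}\rangle,\\
U^0=\Lie(T')+\langle X_\alpha\mid\alpha\in\Phi_1\cup\Phi_2\rangle.
\end{gather*}
These spaces, as well as $V_1$ and $V_2$, are stable under the Frobenius map,
and we regard them as spaces over $\K$. We have $\dim V_1\in\{3,6\}$,
$\dim S\le12$, and $\dim U\le12n$. Moreover $L_\K=U^0\oplus U$ is a
$\Z/2\Z$-grading with even part $U^0$.

With respect to $V_1\oplus V_2$, the images of $y\in U^0$ and $u\in U$ under
$\pi$ are represented by
\[
\begin{pmatrix}y_{11}&0\\0&y_{22}\end{pmatrix}
\qquad\text{and}\qquad
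\begin{pmatrix}0&u_{12}\\u_{21}&0\end{pmatrix}.
\]
The first matrix is determined up to adding a scalar, and the second is
unique. For $y\in U^0$ and $u,u'\in U$ we have
\begin{align}
[y,u]_{21}&=y_{22}u_{21}-u_{21}y_{11},\label{eq:yu}\\
[u,u']_{11}&=u_{12}u'_{21}-u'_{12}u_{21}+\text{a scalar}.\label{eq:uu}
\end{align}

Let $\mathcal A$ be the associative algebra generated by the restrictions of
the $\ad_s$ $(s\in S)$ to $U$. For $s\in S$ we may take $s_{22}=0$. By
\eqref{eq:units}, the matrices $s_{11}$ generate the full matrix algebra on
$V_1$.

Outside type $\An$, the map $u\mapsto u_{21}$ is a bijection onto
$\Hom(V_1,V_2)=V_1^*\otimes V_2$. Indeed, it sends $v_a\circ v_b$, for
$a\in I_1$ and $b\in I_2$, to $\pm B(v_a,\cdot)\otimes v_b$, and $B$ is
nondegenerate on $V_1$. So $U$ is a sum of copies of the simple module $V_1^*$
and $\mathcal A\cong\mathrm{Mat}_6(\K)$.

In type $\An$, the map $u\mapsto(u_{21},u_{12})$ is a bijection onto
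$(V_1^*\otimes V_2)\oplus(V_2^*\otimes V_1)$. The modules $V_1^*$ and $V_1$
are not isomorphic, since the product of the actions of $X_{\eps_1-\eps_2}$
and $X_{\eps_2-\eps_3}$, in this order, vanishes on $V_1^*$ but not on $V_1$.
So $\mathcal A\cong\mathrm{Mat}_3(\K)\times\mathrm{Mat}_3(\K)$.

In all types, therefore, $[S,U]=U$, and no nonzero element of $U$ commutes
with $S$.

\subsection{Computing the blocks}
We compute $\ad_x$, its characteristic polynomial, and the set $\Sigma$ of its
eigenvalues in $\K$. An eigenvalue $\alpha(x)$ lies in $\K$ if and only if it
equals $(w\alpha)(x)$, that is, if and only if $\alpha$ and $w\alpha$ have the
same differential.

For $\alpha\in\Psi$, Lemma \ref{lem:support} then shows that the support of
$\alpha$ is stable under $w$. By the definition of $\Omega$, it is contained
in $\{1,2,3\}$. The same conclusion holds for a long root of $\Cn$ if $p$ is
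odd. If $p=2$, all long roots of $\Cn$ have the same differential. Thus
$\Sigma$ consists of $0$ and the values of the roots supported in
$\{1,2,3\}$, and $|\Sigma|\le19$.

Choose a random subset $\Lambda$ of $\Sigma$. With constant probability it is
$\{\alpha(x)\mid\alpha\in\Phi_1\cap\Psi\}$, which we now assume. By Lemma
\ref{lem:support}, $S$ is the sum of the eigenspaces of $\ad_x$ for the
eigenvalues in $\Lambda$. Put $\Lambda'=\Lambda\cup\{0\}$ in type $\Bn$ and
$\Lambda'=\Sigma$ otherwise, and let
\[
E=\prod_{\lambda\in\Lambda'}(\ad_x-\lambda).
\]
Then $E$ kills $\Lie(T')$ and the $X_\alpha$ with $\alpha\in\Phi_1$. It acts
invertibly on $U$; in type $\Bn$ this uses Lemma \ref{lem:support} again. It
multiplies each $X_\alpha$ with $\alpha\in\Phi_2$ by a scalar, and these root
elements commute with $S$. Consequently
\[
U=\sum_s\operatorname{Im}(\ad_sE),\qquad
U^0=\bigcap_s\operatorname{Ker}(\ad_sE),
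\]
where $s$ runs over a basis of $S$. So $S$, $U$ and $U^0$ are found with
$\tO(d^3+d\log q)$ operations.

\subsection{The action of $U^0$ on $U$}
For $u\in U$, let $D_u:U^0\to U$ be the restriction of $\ad_u$. We need $D_u$
for all $u$ in a basis of $U$, and cannot afford to use (B1) for each of them.
However, the Jacobi identity gives
\begin{equation}\label{eq:krylov}
D_{[x,u]}=(\ad_x|_U)\,D_u-D_u\,(\ad_x|_{U^0}).
\end{equation}
In a basis adapted to $U^0\oplus U$, the matrix $D_u$ has $O(n)$ rows. So one
application of \eqref{eq:krylov} costs $O(nd^2)$.

By Lemma \ref{lem:support}, $\ad_x|_U$ is semisimple with all multiplicities
at most $4$. Hence $U$ is spanned by the vectors $\ad_x^j(u_i)$, with
$0\le j<\dim U$, for suitable $u_1,\dots,u_4$. By (B3), random $u_i\in U$ have
this property with constant probability. We compute the four matrices
$D_{u_i}$ by (B1), apply \eqref{eq:krylov} $O(n)$ times, and select a basis of
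$U$ from the resulting vectors. This gives the action of all of $U^0$ on $U$
in $O(n^2d^2)=O(n^6)$ operations.

\subsection{Reading off the matrices}
We proceed in three steps.

\smallskip\noindent\emph{The blocks $u_{21}$.}
Compute $\mathcal A$, which has dimension at most $36$, and choose a random
element of it. With constant probability this element has six distinct
eigenvalues in $\K$. Indeed, there are
$\binom{|\K|}{j}|\GL_j(\K)|/(|\K|-1)^j$ matrices of size $j$ with $j$ distinct
eigenvalues in $\K$, a proportion close to $1/j!$. Choose one of the six
eigenvalues at random, and an eigenvector $u\in U$ for it. Then $u$ is a pure
tensor, so $M=\mathcal Au$ is a simple module. With probability at least $1/2$
it is isomorphic to $V_1^*$.

In that case, Schur's lemma identifies $\Hom_{\mathcal A}(M,U)$ with $V_2$.
The evaluation map $M\otimes\Hom_{\mathcal A}(M,U)\to U$ is an isomorphism
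onto the $M$-isotypic component. Under our identifications, its inverse is the
map $u\mapsto u_{21}$; in type $\An$ we extend the inverse by zero on the
other isotypic component. All of this is linear algebra in dimension $O(n)$.
So we know $u_{21}$ for every $u\in U$, with respect to some bases of $V_1$
and $V_2$.

\smallskip\noindent\emph{The diagonal blocks.}
For $y\in U^0$ we know the action of $y$ on $U$. By \eqref{eq:yu}, we
therefore know the map $f\mapsto y_{22}f-fy_{11}$ on $\Hom(V_1,V_2)$. The
entries of $y_{11}$ and $y_{22}$ can be read off from its matrix, once we
normalise by making the first entry of $y_{11}$ zero. This costs $O(n^3)$ for
each basis element of $U^0$.

\smallskip\noindent\emph{The blocks $u_{12}$.}
Let $(e_i)$ be the basis of $V_1$ and $(\xi_i)$ its dual. The space $U$ has a
basis of elements $u$ with $u_{21}=\xi_i\otimes v$ for some $i$ and some
$v\in V_2$, possibly zero. Take such a $u$ and a basis vector $v'$ of $V_2$.
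Choose $j,k$ with $i,j,k$ distinct, and $u'\in U$ with
$u'_{21}=\xi_j\otimes v'$. For $y=[u,u']$, equation \eqref{eq:uu} becomes
\[
y_{11}=\xi_j\otimes u_{12}v'-\xi_i\otimes u'_{12}v+c
\]
with $c$ a scalar. Hence $y_{11}e_k=ce_k$ determines $c$, and
$u_{12}v'=y_{11}e_j-ce_j$. The normalised entries of $y_{11}$ are at most $36$
known linear forms on $U^0$, which we extend by zero on $U$. By (B1), their
values on all the required products $[u,u']$ are obtained in $O(d^3)$
operations.

\smallskip
We now know $\pi$ on all of $L_\K$, with respect to some $\K$-basis of
$V_1\oplus V_2$. This proves the following.

\begin{proposition}\label{prop:chart}
With constant probability, {\sc FindChart} returns a chart over $\K$. Its
expected cost is $\tO(n^6+n^2\log q)$ operations in $\F$.
\end{proposition}

\section{Descent to the ground field}\label{sec:descent}
Let $\chi=g\pi(\cdot)g^{-1}$ be a chart over $\K$, given by $A_1,\dots,A_d$.
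These matrices are defined only up to adding scalars, but their commutators
are well defined. For a matrix $t=(t_{kl})$ over $\K$, put
\[
A(t)=\sum_{k,l}t_{kl}[A_k,A_l].
\]
Summing over $l$ first, we compute $A(t)$ in $O(d^2N^2+dN^3)=O(n^6)$
operations.

\begin{lemma}\label{lem:five}
Let $t_1,\dots,t_5$ be random. With probability at least $0.99$, only scalars
commute with all the $A(t_j)$. Outside type $\An$, also with probability at
least $0.99$, the bilinear forms invariant under all the $A(t_j)$ are exactly
the multiples of $B(g^{-1}\cdot,g^{-1}\cdot)$.
\end{lemma}

\begin{proof}
Each statement concerns a linear system in $N^2$ unknowns whose coefficients
are linear in the $t_j$. The stated solutions exist for all $t_j$. Since $\dd$
is perfect, every element of $g\dd g^{-1}$ has the form $A(t)$. By Lemma
\ref{lem:D}(i) and (ii), the system therefore has rank $N^2-1$ for some choice
of the $t_j$. Now apply (B3).
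\end{proof}

\begin{proposition}\label{prop:descent}
Given a chart over $\K$, the procedure {\sc Descend} returns a chart over $\F$
with constant probability, at an expected cost of $\tO(n^6)$ operations.
\end{proposition}

\begin{proof}
We may assume $m>1$, so that $q<100d^2$. Let $\sigma$ raise matrix entries to
the $q$th power. Define $A'(t)$ like $A(t)$, with the $A_k^\sigma$ in place of
the $A_k$. Since $\pi(b_k)$ is defined over $\F$, we have
$A(t)C_0=C_0A'(t)$ for all $t$, where $C_0=g(g^\sigma)^{-1}$.

Solve the equations $A(t_j)C=CA'(t_j)$ for five random $t_j$. This takes
$O(N^6)$ operations. By Lemma \ref{lem:five}, with constant probability every
nonzero solution is $C=\mu C_0$ for some $\mu\in\K^\times$. The semilinear map
$J:v\mapsto Cv^\sigma$ equals $g\circ\mu\sigma\circ g^{-1}$, so $J^m$ is
multiplication by the norm of $\mu$ to $\F$.

Draw random $\nu\in\K^\times$ until the norm of $\nu$ is the inverse of this
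scalar. The expected number of draws is $q-1=O(n^4)$. By Hilbert's Theorem 90,
$\nu\mu=\tau/\tau^\sigma$ for some $\tau\in\K^\times$. So the fixed space of
$\nu J$ is $\tau g\F^N$. We compute a basis of it by linear algebra over $\F$.
The matrix with these columns is $g'=\tau g\gamma$ with $\gamma\in\GL_N(\F)$.
Hence $g'^{-1}\chi(\cdot)g'=\gamma^{-1}\pi(\cdot)\gamma$ is a chart over $\F$.
The representatives with first entry zero have all their entries in $\F$.
\end{proof}

\section{Finding a standard basis}\label{sec:standard}
Let $\chi$ be a chart over $\F$. We identify $\F^N$ with $V$ in such a way
that $\chi=\pi$; the basis $(v_a)$ is still unknown. Put
$Z=\operatorname{Ker}\chi$ and fix a linear projection $\lambda:L\to Z$. As
$\dim Z\le2$, we can tabulate the bilinear map $\lambda([\cdot,\cdot])$ by
(B1). We also compute a linear section of $\chi$ on its image. Both take
$O(n^6)$ operations.

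\subsection{The forms}
No form is needed in type $\An$. In the other types, Lemma \ref{lem:five}
gives a nonzero multiple of $B$ with constant probability. Scaling one entry
to $1$ makes it defined over $\F$. For odd $p$, this also gives a multiple of
$Q$ in the orthogonal types. For $p=2$ and types $\Bn$ and $\Dn$ there are
three cases, because the coroot lattice has index $2$ in $Y_0$.

\smallskip\noindent\emph{Case $Y=Y_0$.}
By Lemma \ref{lem:aut}(b), we do not need $Q$.

\smallskip\noindent\emph{Case $Y\not\subseteq Y_0$.}
Here the type is $\Dn$. For a matrix $A$, consider the quadratic form
$z\mapsto B(Az,z)$. It vanishes if $A$ is scalar or one of the $M_{ab}$. If
$A=\operatorname{diag}(\langle\eps_a-\eps_1,y\rangle)$ with $y\in Y$, it is
$\langle2\eps_1,y\rangle Q$. For $y\notin Y_0$ the integer
$\langle2\eps_1,y\rangle$ is odd. So each $A_k$ yields a multiple of $Q$, and
at least one of these multiples is nonzero.

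\smallskip\noindent\emph{Case $Y=\Z\Phi\ch$.}
Here we recover $Q$ from the centre. Since $\eps_1^*\notin Y$, the element
$z_0=(2\eps_1^*)\otimes1$ of $Z$ is nonzero.

\begin{lemma}\label{lem:spin}
In this case, let $u,u',v\in V$ satisfy $B(u,u')=1$ and $B(u,v)=B(u',v)=0$.
Then $u\circ v$ and $u'\circ v$ represent $\pi(y)$ and $\pi(y')$ for some
$y,y'\in L$, and $[y,y']=Q(v)z_0$.
\end{lemma}

\begin{proof}
We may work over the algebraic closure. The product $[y,y']$ does not depend
on the choice of preimages. It is bilinear and alternating in $(u,u')$, so the
assertion is unaffected by a change of basis of determinant $1$ in
$\langle u,u'\rangle$. We may thus assume $Q(u)=Q(u')=0$. The group $G$ maps
onto $\mathrm{SO}(V)$ and fixes $z_0$. By Witt's theorem we may therefore
assume $(u,u')=(v_1,v_{-1})$.

Then $v=\sum c_bv_b$ with $|b|\ne1$. Signs play no role, so we can take
\[
y=\sum_bc_bX_{\eps_1+\eps_b},\qquad y'=\sum_bc_bX_{-\eps_1+\eps_b}.
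\]
Expand $[y,y']$ as a sum over pairs $(b,b')$. The terms with $b=b'\ne0$ are
zero. For $|b|\ne|b'|$, the pairs $(b,b')$ and $(b',b)$ both contribute
$c_bc_{b'}X_{\eps_b+\eps_{b'}}$, and so cancel. The terms with $b'=-b$ give
\[
c_0^2\,\eps_1\ch+\sum_{i\ge2}c_ic_{-i}
\bigl((\eps_1+\eps_i)\ch+(\eps_1-\eps_i)\ch\bigr)=Q(v)z_0. \qedhere
\]
\end{proof}

If $B$ is replaced by $cB$ throughout, the product in the lemma is multiplied
by $c$. So, using the section and the table of $\lambda([\cdot,\cdot])$, we
can evaluate a fixed nonzero multiple of $Q(v)z_0$ at any $v$ in $O(n^4)$
operations. Its values at the basis vectors of $\F^N$ and at their pairwise
sums determine a nonzero multiple of $Q$. The total cost is $O(n^6)$.

\subsection{The basis}
The \emph{relevant form} is $B$ in type $\Cn$ and in the case of Lemma
\ref{lem:aut}(b). It is $Q$ in the other orthogonal cases. We construct a
basis $(v'_a)$ of $V$ over $\F$ that is standard for the relevant form. In
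type $\An$ any basis counts as standard.

If $H$ is not given, we split off hyperbolic planes one at a time; compare
\cite[Section 4.2]{CM}. For $B$ this is linear algebra. For $Q$, each step
needs a nonzero singular vector, which is found with an expected $O(\log q)$
further operations as follows. In dimension at least $3$ and for $p=2$, the
form is $Q(u)s^2+Q(v)t^2$ on the span of two independent orthogonal vectors
$u,v$, and we take a square root. For odd $p$, we diagonalise and solve an
equation $as^2+bt^2+c=0$ by choosing $s$ at random. In type $\Dn$ the last
plane is hyperbolic by Witt's theorem, and we solve one quadratic equation. In
type $\Bn$ a line $\langle v'_0\rangle$ remains. If $Q$ is relevant, we then
rescale the $v'_{-i}$ so that $B(v'_i,v'_{-i})=Q(v'_0)$.

If $H$ is given, we first compute the common eigenspaces of $n$ matrices
representing the images of a basis of $H$. By (B2), this costs
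$\tO(n^5+n^2\log q)$. For $|a|\ne|b|$, the root $\eps_a-\eps_b$ is nonzero on
$H$ by Lemma \ref{lem:support}. So each eigenspace is a line
$\langle v_a\rangle$ or a plane $\langle v_a,v_{-a}\rangle$. In type $\An$ we
take one vector from each line. In the other types, $B$ matches
$\langle v_a\rangle$ with $\langle v_{-a}\rangle$ and singles out
$\langle v_0\rangle$. In each two-dimensional eigenspace we choose a
hyperbolic pair for the relevant form. After scaling, we obtain a standard
basis consisting of eigenvectors for $H$.

Finally, in type $\Dn$ we interchange $v'_n$ and $v'_{-n}$ with probability
$1/2$. The procedure {\sc Standardise} returns $\chi$ written in the basis
$(v'_a)$.

\begin{proposition}\label{prop:standard}
Given a chart over $\F$, with constant probability {\sc Standardise} returns a
map of the form $\pi\theta^{-1}$, where $\theta:L_0\to L$ is an isomorphism
and $\theta(H_0)=H$ if $H$ is given. Its expected cost is
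$\tO(n^6+n^2\log q)$ operations.
\end{proposition}

\begin{proof}
The map $g:v_a\mapsto v'_a$ is a similitude of the relevant form. In type
$\Dn$, the interchange of $v_n$ and $v_{-n}$ is an improper isometry of $Q$.
So, if $Q$ is relevant, $g$ is proper with probability $1/2$. Lemma
\ref{lem:aut} then provides $\theta$, and the map returned is
$g^{-1}\pi(\cdot)g=\pi\theta^{-1}$. If $H$ is given, this map sends $H$ to
diagonal matrices. Hence $\theta^{-1}(H)\subseteq H_0$, with equality by
dimension. The costs have been accounted for above.
\end{proof}

\section{Lifting and verification}\label{sec:lift}
From now on we distinguish again between $L$ and $L_0$. It remains to pass
from $L/Z$ to $L$, and to check the result. Rewriting the whole table in the
new basis would cost $d^4$ operations, so the check needs some care.

\begin{proposition}\label{prop:lift}
Let $\chi=\pi\theta^{-1}$ be given, where $\theta:L_0\to L$ is an unknown
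isomorphism. The procedure {\sc Lift} finds an isomorphism $\phi:L_0\to L$
with $\phi(H_0)=\theta(H_0)$ in $O(n^6)$ operations.
\end{proposition}

\begin{proof}
Let $Z$ and $\lambda$ be as in Section \ref{sec:standard}. Compute the linear
map $\psi:L_0\to L$ with $\chi\psi=\pi$ and $\lambda\psi=0$. Then
$\theta-\psi$ takes values in $Z$, which is central, so
\[
\theta[y,y']=[\psi y,\psi y']=\psi[y,y']+\lambda([\psi y,\psi y'])
\qquad(y,y'\in L_0).
\]
The product of two basis elements of $L_0$ is a coroot or a multiple of a root
element. So $L_0'=[L_0,L_0]$ is spanned by $O(d)$ such products, and by (B1)
the formula gives $\theta$ on $L_0'$ in $O(d^3)$ operations.

Write $Z_0=(Z_0\cap L_0')\oplus Z_1$ and $L_0=L_0'\oplus Z_1\oplus L_1$.
Define $\phi$ to be $\theta$ on $L_0'$ and $\psi$ on $L_1$. On $Z_1$, let it
be any linear bijection onto a complement of $\theta(Z_0\cap L_0')$ in $Z$.
Then $\chi\phi=\pi$ and $\phi$ maps $Z_0$ bijectively onto $Z$. So $\phi$ is
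bijective. Since $\phi-\theta$ takes values in $Z$, we have
\[
[\phi y,\phi y']=[\theta y,\theta y']=\theta[y,y']=\phi[y,y'].
\]
Finally, $Z\subseteq\theta(H_0)$ gives $\phi(H_0)=\theta(H_0)$.
\end{proof}

\begin{proposition}\label{prop:verify}
Let $L$ be any Lie algebra of dimension $d$ over $\F$ and let $\phi:L_0\to L$
be linear. The procedure {\sc Verify} decides without error, at an expected
cost of $\tO(n^6)$ operations, whether $\phi$ is an isomorphism and, if $H$ is
given, whether $\phi(H_0)=H$.
\end{proposition}

\begin{proof}
Bijectivity and the condition on $H$ are checked by linear algebra. For
bijective $\phi$, put
\[
\delta(y,y')=\phi^{-1}[\phi y,\phi y']-[y,y'].
\]
This is the difference of two Lie products on $L_0$. Let $\lambda_0$ be a
linear projection of $L_0$ onto $Z_0$. We test whether
\begin{enumerate}[(a)]
\item $\delta(s,\cdot)=0$ for each of the five generators $s$ of $D_0$ over
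$\K$ from Lemma \ref{lem:D}(i), and
\item $\lambda_0\circ\delta=0$.
\end{enumerate}
By (B1), both tests take $\tO(d^3)$ operations. They are passed if $\phi$ is
an isomorphism.

Conversely, suppose that they are passed, and work over $\K$. By the Jacobi
identity, the elements whose adjoint maps for the two products coincide form a
subalgebra. So (a) gives $\delta(D_0,L_0)=0$. For $s\in D_0$, the map $\ad_s$
is then a derivation of both products. As $D_0$ is an ideal,
\[
[s,\delta(y,y')]=\delta([s,y],y')+\delta(y,[s,y'])=0.
\]
By Lemma \ref{lem:D}(iii), $\delta$ takes values in $Z_0$. Now (b) gives
$\delta=0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Propositions \ref{prop:bounded}, \ref{prop:chart}, \ref{prop:descent},
\ref{prop:standard}, \ref{prop:lift} and \ref{prop:verify}, with the
conventions of Section \ref{sec:alg}, show that a trial has expected cost
$\tO(n^6+n^2\log q)$ and never returns a wrong answer. It succeeds with
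constant probability whenever a Chevalley basis with respect to $R$ (and $H$)
exists. Repeating trials until one succeeds proves Theorem \ref{th:main} for a
prescribed root datum.

If $R$ is not given, we argue as in \cite[Section 5]{CR}. The dimension $d$
leaves a bounded number of Dynkin types, all of rank $\Theta(\sqrt d)$.
Outside type $\An$, each has at most five isogeny types. An inclusion of
cocharacter lattices of index prime to $p$ induces an isomorphism of Chevalley
Lie algebras that respects $H_0$. So in type $\An$ we need only the lattices
$Y$ for which $[Y:\Z\Phi\ch]$ is a power of $p$, and there are at most
$1+\log_2(n+1)$ of these. We run trials for the $O(\log d)$ candidates in
turn, repeatedly, until one succeeds. Since an operation in $\F_q$ takes
$\tO(\log q)$ elementary operations, the proof of Theorem \ref{th:main} is
complete.

\medskip
The method also covers the simple algebra $\mathfrak{psl}_{n+1}$ when $p$
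divides $n+1$. We take $L_0$ to be this quotient of $\mathfrak{sl}_{n+1}$.
Then $\pi$ is injective, $\mathrm{PGL}_{n+1}$ still acts, and a random element
of $L$ is the image of a random element of $\mathfrak{sl}_{n+1}$. So Lemma
\ref{lem:good} applies, and the remaining arguments are unchanged.

The absence of wrong answers uses only the fact that the input is a Lie
algebra. Hence we can test whether an arbitrary $d$-dimensional Lie algebra
over $\F_q$ is that of a split simple algebraic group in $\tO(d^3+d\log q)$
field operations. A positive answer comes with an isomorphism, and the
probability of a wrong negative answer decreases exponentially with the number
of rounds.

We have not proved a matching lower bound. Since the input is known to satisfy
the Jacobi identity, an algorithm might get by with reading only part of the
table. It would also be useful to replace Section \ref{sec:bounded} by a
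method with a proved bound and a small constant for the exceptional types in
characteristic $2$. For these, the methods of \cite{CR,Roo} remain the
practical choice.

\end{document}
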